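\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\spp}{\mathcal{S}_p}
\newcommand{\len}{\operatorname{length}}
\newcommand{\hgt}[1]{\langle #1 \rangle}

\title{On ambient solutions to the H\"older mapping problem in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine when a homeomorphism between two planar continua extends to a homeomorphism of the sphere with prescribed moduli of continuity for both the map and its inverse. Apart from the moduli on the continua themselves, the only obstruction can be tested on one cross-cut at a time. It follows that the Schoenflies theorem holds with no loss of regularity. In particular, every $(\alpha,\beta)$-H\"older embedding of the circle extends to an $(\alpha,\beta)$-H\"older homeomorphism, a result previously known for Lipschitz and bi-Lipschitz maps. For arcs there is a loss: $\beta$ must be replaced by $\beta^2/\alpha$, and this is optimal. We also solve the ambient winding problem for polynomial spirals, characterise the curves that can be straightened by a bi-H\"older homeomorphism, and approximate bi-H\"older maps by smooth ones with the same exponents.
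\end{abstract}

\section{Introduction: winding a spiral together with its surroundings}

A flow that rolls a line segment up into a spiral carries the surrounding fluid along with it. The map which does the winding is then defined on the whole plane, and it has to accommodate the narrowing corridor between consecutive turns as well as the curve itself. In this paper we work out what this costs in regularity, for spirals and for every other compact connected set.

Given $0<\alpha \leq 1 \leq \beta<\infty$, a homeomorphism $f$ between metric spaces is \emph{$(\alpha,\beta)$-H\"older} if, for some $C>0$ and all $x,y$,
\[
C^{-1} d(x,y)^\beta \leq d(f(x),f(y)) \leq C\, d(x,y)^\alpha .
\]
It is \emph{bi-H\"older} if this holds for some $\alpha$ and $\beta$. The \emph{winding problem} asks how regular a homeomorphism from a segment onto a spiral can be. Logarithmic spirals admit bi-Lipschitz solutions \cite{KNS}, and spirals with sub-exponential decay do not \cite{FP}. For the polynomial spirals
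\[
\spp = \{x^{-p}e^{ix} : x>1\} \qquad (p>0),
\]
Fraser \cite{F} proved that an $(\alpha,\beta)$-H\"older solution exists precisely when $\alpha<p$ and $\beta \geq p\alpha/(p-\alpha)$. He also showed that the bounds supplied by dimension theory miss this answer, and posed the \emph{H\"older mapping problem}, which asks for the admissible exponents for a general pair of homeomorphic sets. Other families of spirals are treated in \cite{BFF,CV}, and the quasiconformal classification of the $\spp$ is in \cite{CT}.

The \emph{ambient} version of the H\"older mapping problem requires the homeomorphism to be defined on the surrounding space. For bi-Lipschitz maps of a circle into the plane the two versions agree, by a theorem of Tukia \cite{T}, see also Jerison and Kenig \cite{JK}. Daneri and Pratelli \cite{DP2} gave a polynomial bound for the constant of the extension. Kovalev \cite{K} obtained a linear bound, and also extended embeddings that are only assumed to be Lipschitz. MacManus \cite{Mac} treated bi-Lipschitz maps on subsets of a line or circle, and Koski and Onninen \cite{KO} studied Sobolev extensions of boundary maps. Once $\alpha<1$ or $\beta>1$, the image curve may have infinite length, cusps and long thin corridors, and its Riemann maps need not be H\"older for any exponent. We know of no earlier two-sided extension theorem in this range, even with a loss in the exponents.

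Our main result, Theorem \ref{main}, is a necessary and sufficient condition for a homeomorphism between two arbitrary continua to extend with given moduli of continuity. Nothing is lost except a multiplicative constant, which does not depend on the moduli. The condition turns out to be automatic for the circle. Hence the exponents for which a closed Jordan domain is a H\"older image of the disc are exactly those for which its boundary is a H\"older image of the circle. The condition is not automatic for a segment, and for $\spp$ it changes the threshold $p\alpha/(p-\alpha)$ to $(p+1)\alpha/(p-\alpha)$.

Several ingredients of the proof are classical. As in \cite{JK,K}, we use Riemann maps to transfer the problem to the half-plane. As in Beurling and Ahlfors \cite{BA}, we regard a point of the half-plane as an interval of the real line. Lemma \ref{budget} below is a variant of the Gehring--Hayman argument \cite{GH}. The new ingredient is needed because both complementary domains are arbitrary, so that a single Whitney square on either side may be stretched along a long corridor on the other. We start from the crudest extension, which applies the boundary map to the two endpoints of an interval. We then perturb it on both sides, using two families of measures that solve a coupled linear system.

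The scope of the result has two limits. We use connectedness throughout, and do not treat disconnected sets. The theorem is also specific to the plane, since a bi-Lipschitz embedding of a ball in $\RR^3$ may have no homeomorphic extension at all \cite{Mar}.

\section{Main results: extension with no loss in the moduli} \label{results}

We work on the Riemann sphere $\Sp=\CC\cup\{\infty\}$ with its geodesic distance $d$, which is comparable to the Euclidean distance on bounded subsets of $\CC$. The unit circle is denoted by $\TT$. The notation $A \lesssim B$ means $A \leq CB$ for a constant $C$, and $A \approx B$ means $A \lesssim B \lesssim A$. A \emph{continuum} is a compact connected set with more than one point.

A \emph{modulus} is a concave homeomorphism $\omega$ of $[0,\infty)$. Concavity gives
\begin{equation} \label{concave}
\lambda\,\omega(t) \leq \omega(\lambda t) \quad (0 \leq \lambda \leq 1), \qquad \omega(\lambda t) \leq \lambda\,\omega(t) \quad (\lambda \geq 1).
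\end{equation}
A map $f$ \emph{has modulus} $\omega$ if $d(f(x),f(y)) \leq \omega(d(x,y))$ for all $x,y$. A homeomorphism \emph{has moduli} $(\omega_1,\omega_2)$ if it has modulus $\omega_1$ and its inverse has modulus $\omega_2$. Every homeomorphism between continua has some pair of moduli, and the $(\alpha,\beta)$-H\"older case is $(Ct^\alpha, Ct^{1/\beta})$.

Let $X \subset \Sp$ be a continuum, so that each component of $\Sp \setminus X$ is simply connected. A \emph{cross-cut} of $X$ is a path $\gamma:[0,\ell] \to \Sp$, not necessarily simple, which meets $X$ at the times $0$ and $\ell$ and at no others. We use three standard facts about prime ends, see \cite[Chapter 2]{P}.
\begin{itemize}
\item When the component containing $\gamma$ is mapped conformally to a disc, the image of $\gamma$ converges to a boundary point in each direction. We call these two prime ends the \emph{ends} of $\gamma$.
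\item The ends of a cross-cut determine its endpoints in $X$.
\item A homeomorphism $h$ of $\Sp$ induces a homeomorphism between the circles of prime ends of a component and of its image, which takes the ends of $\gamma$ to those of $h \circ \gamma$.
\end{itemize}
A path \emph{shadows} $\gamma$ if it is a uniform limit of cross-cuts with the same ends as $\gamma$. Such a path is allowed to run along $X$.

We say that a homeomorphism $h$ of $\Sp$ satisfies the \emph{$\omega$-cross-cut condition} on $X$ if, for every $1$-Lipschitz cross-cut $\gamma:[0,\ell] \to \Sp$ of $X$, the cross-cut $h \circ \gamma$ of $h(X)$ is shadowed by some path $[0,\ell] \to \Sp$ with modulus $\omega$. The shadows of different cross-cuts need not be simple, disjoint or related in any way.

\begin{thm} \label{main}
Let $X_1,X_2 \subset \Sp$ be continua of diameter at least $d_0>0$, and let $h$ be a homeomorphism of $\Sp$ with $h(X_1)=X_2$. Suppose that
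\begin{enumerate}
\item[\textup{(i)}] the restriction of $h$ to $X_1$ has moduli $(\omega_1,\omega_2)$,
\item[\textup{(ii)}] $h$ satisfies the $\omega_1$-cross-cut condition on $X_1$,
\item[\textup{(iii)}] $h^{-1}$ satisfies the $\omega_2$-cross-cut condition on $X_2$.
\end{enumerate}
Then there is a homeomorphism $F$ of $\Sp$ with moduli $(C\omega_1,C\omega_2)$ such that $F=h$ on $X_1$, where $C$ depends only on $d_0$. Moreover, $F$ is locally bi-Lipschitz on $\Sp \setminus X_1$, and $F(\Omega)=h(\Omega)$ for every component $\Omega$ of this set.

Conversely, every homeomorphism $h$ of $\Sp$ with moduli $(\omega_1,\omega_2)$ and $h(X_1)=X_2$ satisfies \textup{(i)--(iii)}.
\end{thm}

The converse is immediate, because a cross-cut shadows itself. The main assertion is proved in Section \ref{proof}. If $X_1,X_2 \subset \CC$ and $h(\infty)=\infty$, then following $F$ by a diffeomorphism supported in the unbounded complementary component of $X_2$ gives a homeomorphism of $\CC$ with the same regularity on bounded sets.

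The theorem is of interest even for linear moduli. Define the \emph{inner distance} between two ends as the infimum of the lengths of the cross-cuts joining them. Then a bi-Lipschitz map between continua has a bi-Lipschitz extension if and only if it has a homeomorphic extension that changes inner distances by a bounded factor.

The hypotheses simplify when each complementary component of $X_1$ is bounded by finitely many segments or circular arcs. For a cross-cut $\gamma$ of such a set, let $\sigma(\gamma)$ be the length of the shorter of the two paths that join the ends of $\gamma$ along the boundary of its component.

\begin{lma} \label{simple}
Let $X_1$ be as just described, and let $h$ satisfy \textup{(i)}. Suppose that, for some $A \geq 1$,
\[
\sigma(\gamma) \leq A \len(\gamma) \qquad \text{and} \qquad \sigma(h^{-1}\circ \gamma') \leq A\,\omega_2(\len(\gamma'))
\]
for all rectifiable cross-cuts $\gamma$ of $X_1$ and $\gamma'$ of $X_2$. Then the conclusion of Theorem \ref{main} holds, with $C$ depending only on $A$ and $d_0$.
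\end{lma}

\begin{proof}
A boundary path joining the ends of a cross-cut of $X_1$ can be pushed slightly into the component, and so it shadows that cross-cut. Shadowing is preserved by $h$. Let $\gamma$ and $\gamma'$ be $1$-Lipschitz on $[0,\ell]$, and parametrise the shorter boundary paths on $[0,\ell]$ with constant speed. The path for $\gamma$ has speed at most $A$, so its image under $h$ has modulus $A\omega_1$. The path for $h^{-1}\circ\gamma'$ has speed at most $A\omega_2(\ell)/\ell$, so it has modulus $A\omega_2$ by \eqref{concave}. Theorem \ref{main} now applies with $(A\omega_1,A\omega_2)$.
\end{proof}

\begin{cor} \label{schoenflies}
Every embedding $f:\TT \to \Sp$ with moduli $(\omega_1,\omega_2)$ extends to a homeomorphism of $\Sp$ with moduli $(C\omega_1,C\omega_2)$, where $C$ depends only on a lower bound for the diameter of $f(\TT)$. In particular, $(\alpha,\beta)$-H\"older embeddings of the circle extend to $(\alpha,\beta)$-H\"older homeomorphisms.
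\end{cor}

\begin{proof}
The classical Schoenflies theorem provides a homeomorphic extension $h$. For $X_1=\TT$, the number $\sigma(\gamma)$ is the distance between the endpoints of $\gamma$. Hence Lemma \ref{simple} applies with $A=1$.
\end{proof}

For example, the von Koch snowflake curve has a parametrisation with $d(f(x),f(y)) \approx d(x,y)^{\log 3/\log 4}$. Therefore the closed snowflake domain is an $(\alpha,\beta)$-H\"older image of the closed disc if and only if $\alpha \leq \log 3/\log 4$. The dimension of the domain gives no information here, while the box dimension of its boundary gives the sharp bound.

Arcs behave differently from closed curves, because the two sides of an arc can be close together in the image.

\begin{thm} \label{arcs}
Every $(\alpha,\beta)$-H\"older embedding $f:[0,1] \to \Sp$ extends to an $(\alpha,\beta^2/\alpha)$-H\"older homeomorphism of $\Sp$. For no pair $(\alpha,\beta)$ can $\beta^2/\alpha$ be replaced by a smaller number.
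\end{thm}

\begin{thm} \label{spirals}
Let $p>0$ and $0<\alpha \leq 1 \leq \beta$. There is an $(\alpha,\beta)$-H\"older homeomorphism of $\Sp$ taking $[0,1]$ onto the closure of $\spp$ if and only if
\[
\alpha<p \qquad \text{and} \qquad \beta \geq \frac{(p+1)\alpha}{p-\alpha}.
\]
\end{thm}

If the values of the exponents are ignored, then the ambient problem for curves has a geometric answer, which parallels Ahlfors' three-point condition for quasicircles \cite{A}.

\begin{cor} \label{threepoint}
A Jordan curve (respectively, an arc) $\Gamma \subset \Sp$ is the image of $\TT$ (respectively, of $[0,1]$) under a bi-H\"older homeomorphism of $\Sp$ if and only if there are $C,\theta>0$ such that any two points $x,y \in \Gamma$ lie on a subarc of diameter at most $C\,d(x,y)^\theta$.
\end{cor}

These three results are proved in Section \ref{winding}. Our final application, proved in Section \ref{approx}, concerns approximation.

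\begin{thm} \label{approxthm}
Every homeomorphism of $\Sp$ with moduli $(\omega_1,\omega_2)$ is a uniform limit of bi-Lipschitz homeomorphisms with moduli $(C\omega_1,C\omega_2)$, where $C$ is an absolute constant. If $\alpha<1<\beta$, then every $(\alpha,\beta)$-H\"older embedding of $[0,1]^2$ in $\CC$ is a uniform limit of smooth embeddings that are $(\alpha,\beta)$-H\"older with a common constant. The same is true with `piecewise affine' in place of `smooth'.
\end{thm}

By interpolation, the approximating embeddings converge in the $\alpha'$-H\"older norm for every $\alpha'<\alpha$. Bellido and Mora-Corral \cite{BM} obtained piecewise affine approximation in a H\"older norm with a certain reduced exponent. The range $\alpha'<\alpha$ cannot be enlarged, as the map $(x,y) \mapsto (x^\alpha,y)$ shows.

\section{A coupled pair of perturbations: proof of Theorem \ref{main}} \label{proof}

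In this section implicit constants depend only on $d_0$, unless stated otherwise. After composing with a reflection, we may assume that $h$ preserves orientation.

Fix a component $\Omega_1$ of $\Sp \setminus X_1$ and put $\Omega_2=h(\Omega_1)$. Choose conformal maps $\Phi_i$ from the upper half-plane $\HH$ onto $\Omega_i$ so that the map of prime ends induced by $h$ fixes $\infty$. This map is then an increasing homeomorphism $\eta$ of $\RR$. For $z \in \HH$ let
\[
w_i(z) = d(\Phi_i(z),X_i).
\]
We begin with three estimates for conformal maps.

\begin{lma} \label{conformal}
Let $z_0=x_0+iy_0 \in \HH$ and $A \geq 1$, and write $(\Phi,w)$ for either $(\Phi_1,w_1)$ or $(\Phi_2,w_2)$. The following hold, with constants depending only on $A$ and $d_0$.
\begin{enumerate}
\item[\textup{(a)}] If $z$ is within hyperbolic distance $A$ of $z_0$, then $w(z) \approx w(z_0)$ and
\[
d(\Phi(z),\Phi(z_0)) \approx w(z_0)\,|z-z_0|/y_0 .
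\]
\item[\textup{(b)}] Every interval in $[x_0-Ay_0,x_0+Ay_0]$ of length at least $y_0/A$ contains a point $a$ such that the image under $\Phi$ of the segment $(a,a+iy_0]$ has length $\lesssim w(z_0)$.
\item[\textup{(c)}] If a path in $\HH \cap B(x_0,Ay_0)$ has diameter at least $y_0/A$, then its image under $\Phi$ has diameter $\gtrsim w(z_0)$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $X$ be the corresponding continuum. Rotate the sphere so that $\infty$ is a point of $X$ at distance at least $d_0/2$ from $\Phi(z_0)$. Both $\Phi(z_0)$ and some point of $X$ then lie in a fixed bounded subset of $\CC$. Thus $w(z_0)$ is comparable to the Euclidean distance from $\Phi(z_0)$ to $X$, and (a) is Koebe's distortion theorem.

By \cite[Corollary 4.18]{P}, a boundary interval whose harmonic measure at $z_0$ is $\gtrsim 1$ contains a point $a$ such that the hyperbolic ray from $z_0$ to $a$ has an image of Euclidean length $\lesssim w(z_0)$. This ray and the segment in (b) are within bounded hyperbolic distance of each other, so (b) follows from Koebe's theorem.

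For (c), normalise so that $z_0=i$, and let the image of the path have diameter $\theta w(i)$. The path leaves $B(i,1/(3A))$. By (a) there is $c \approx 1$ such that its image contains a point $x$ with $d(x,\Phi(i)) \geq 2cw(i)$, and there is a disc $B$ about $i$, of radius $\approx 1$, whose image lies within $cw(i)$ of $\Phi(i)$. The curves in $\HH$ joining $B$ to the path form a family of extremal length $\lesssim 1$, since they join two continua of diameter $\gtrsim 1$ in a bounded part of $\HH$. If $\theta<c$, then the image of each such curve crosses the annulus about $x$ with radii $\theta w(i)$ and $cw(i)$. Conformal invariance gives $\log (c/\theta) \lesssim 1$.
\end{proof}

From now on we describe a point $x+iy \in \HH$ by the pair $p=(L,R)=(x-y,x+y)$. We write $\hgt{p}=R-L$, and $|p-q|$ denotes the maximum norm in these coordinates. The boundary map extends to a homeomorphism of $\HH$ by
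\[
\eta(L,R) = (\eta(L),\eta(R)).
\]

A \emph{box} is a set of the form
\[
Q=[(u-2)s,(u+2)s] \times [(v-2)s,(v+2)s],
\]
where $s=s_Q$ is an integer power of $2$ and $u,v$ are integers with $11 \leq v-u \leq 25$. The two intervals are its \emph{sides}, and the interval between them is its \emph{gap}. Its \emph{core} is obtained by replacing $\pm 2$ with $\pm 1$. We have the following two properties, the second by rounding $L/s$ and $R/s$ to the nearest integers.
\begin{enumerate}
\item[(B1)] If $p \in Q$, then $7s_Q \leq \hgt{p} \leq 29 s_Q$. Each point lies in boundedly many boxes.
\item[(B2)] For each $p$ there is a box $Q$ with $12s_Q \leq \hgt{p}<24s_Q$ whose core contains every $q$ with $|p-q| \leq \hgt{p}/48$.
\end{enumerate}
Write $w_i(Q)$ for the value of $w_i$ at the centre of $Q$. Fix functions $\varphi_Q$ with values in $[0,1]$ and Lipschitz constant at most $1/s_Q$, equal to $1$ on the core of $Q$ and to $0$ outside $Q$. For $p=(L,R)$ and $q=(\tilde L,\tilde R)$, let $E(p,q) \subset \RR$ be the union of the interval between $L$ and $\tilde L$ and the interval between $R$ and $\tilde R$.

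The next lemma produces a small perturbation of the identity which, in each box, opens up both coordinates according to any measure we choose.

\begin{lma} \label{spread}
There is an absolute constant $\eps>0$ with the following property. For each box $Q$, let $\mu_Q$ be a non-atomic Borel measure on $\RR$ of mass at most $1$, with distribution function $m_Q$. Then
\[
P(L,R) = (L,R) + \eps \sum_Q \varphi_Q(L,R)\, s_Q\, \big(m_Q(L),m_Q(R)\big)
\]
is a homeomorphism of $\HH$ with $|P(p)-p| \leq \hgt{p}/1000$. Moreover, if $|p-q| \leq \hgt{p}/48$, then
\begin{equation} \label{spreadest}
|P(p)-P(q)| \approx |p-q| + \hgt{p} \sum_Q \varphi_Q(p)\, \mu_Q(E(p,q)).
\end{equation}
\end{lma}

\begin{proof}
The displacement bound follows from (B1) when $\eps$ is small. The first coordinate of $P(p)-P(q)$ is
\[
(L-\tilde L) + \eps \sum_Q \varphi_Q(p) s_Q \big(m_Q(L)-m_Q(\tilde L)\big) + \eps \sum_Q \big(\varphi_Q(p)-\varphi_Q(q)\big) s_Q m_Q(\tilde L).
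\]
The first two terms have the same sign, and the third is $O(\eps|p-q|)$. The second coordinate has the same form. Adding the absolute values of the two coordinates gives \eqref{spreadest}, once $\eps$ has been fixed small enough.

The displacement bound also shows that
\begin{equation} \label{near}
|P(p)-P(q)| \leq \hgt{p}/100 \quad \Longrightarrow \quad |p-q| \leq \hgt{p}/48.
\end{equation}
Together with \eqref{spreadest}, this implies that $P$ is injective. It is continuous, and it is proper because it moves points a bounded hyperbolic distance. By invariance of domain it is a homeomorphism of $\HH$.
\end{proof}

The image of a box under $\eta$ may be very long in the hyperbolic metric, but it always stays near one vertical line. Indeed, if $b$ is in the gap of $Q$ and $p=(L,R) \in Q$, then $\eta(L) \leq \eta(b) \leq \eta(R)$. Hence $\eta(p)$ is within bounded hyperbolic distance of $\eta(b)+i2^{n(p)}$, where
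\[
n(p) = \lfloor \log_2 \hgt{\eta(p)} \rfloor .
\]
Let $n_Q$ be the maximum of $n(p)$ over $p \in Q$. The cross-cut condition is used only in the following lemma, which says that the image of this vertical line can be travelled with modulus $\omega_1$ in time comparable to $w_1(Q)$.

\begin{lma} \label{budget}
For each box $Q$ there are a point $b$ in the gap of $Q$, a point $\xi \in X_1$, and numbers $\tau_n>0$ for the integers $n \leq n_Q$, such that
\begin{equation} \label{total}
\sum_{n \leq n_Q} \tau_n \lesssim w_1(Q),
\end{equation}
and such that, with $z_n=\eta(b)+i2^n$, we have for all $j \leq n \leq n_Q$ and $p \in Q$
\begin{gather}
w_2(z_n) \lesssim \omega_1(\tau_n), \qquad d(\Phi_2(z_j),\Phi_2(z_n)) \lesssim \omega_1(\tau_j+\cdots+\tau_n), \label{steps} \\
d(\Phi_1(p),\xi) \lesssim w_1(Q), \qquad d(\Phi_2(z_n),h(\xi)) \lesssim \omega_1(w_1(Q)). \label{anchor}
\end{gather}
\end{lma}

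\begin{proof}
Apply Lemma \ref{conformal}(b) to $\Phi_1$ at the centre of $Q$ three times. We obtain a point $b$ in the gap, a point $a^-$ to the left of both sides, and a point $a^+$ to the right of both sides. Since $\eta(a^+)-\eta(a^-) \geq 2^{n_Q}$, one of $a^\pm$, call it $a$, satisfies
\[
|\eta(a)-\eta(b)| \geq 2^{n_Q-1}.
\]
Join $b$ to $a$ by the two vertical segments from Lemma \ref{conformal}(b) and a horizontal segment between their tops. The image under $\Phi_1$ is a cross-cut $\gamma$ of length $\ell \lesssim w_1(Q)$, which we parametrise by arc length. Put $\xi=\gamma(0)$. The first part of \eqref{anchor} holds by Lemma \ref{conformal}(a).

By (ii), some path $\gamma':[0,\ell] \to \Sp$ with modulus $\omega_1$ shadows $h \circ \gamma$, and $\gamma'(0)=h(\xi)$. Given $\delta>0$, take a cross-cut that is uniformly within $\delta$ of $\gamma'$ and has the same ends as $h\circ\gamma$. Its preimage $\zeta$ under $\Phi_2$ runs from $\eta(b)$ to $\eta(a)$. For $n \leq n_Q+1$, let $t_n$ be the first time at which $|\zeta-\eta(b)|=2^{n-3}$, so that $t_n$ increases with $n$.

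Fix $n \leq n_Q$ and put $r=2^{n-3}$. During $[t_n,t_{n+1}]$ the path $\zeta$ stays within $2r$ of $\eta(b)$, and it has diameter at least $r$. Lemma \ref{conformal}(c) gives
\begin{equation} \label{pre1}
w_2(z_n) \lesssim \omega_1(t_{n+1}-t_n)+\delta .
\end{equation}
Next apply Lemma \ref{conformal}(b) to $\Phi_2$ at $\eta(b)+ir$, in each of the intervals $\eta(b) \pm [1.2r,1.4r]$. Join the tops of the two resulting vertical segments to $\eta(b)+1.5ri$ by straight lines. This produces a curve in the half-annulus $\{r<|z-\eta(b)|<2r\}$ which separates its two semicircles, and whose image under $\Phi_2$ lies within $O(w_2(z_n))$ of $\Phi_2(z_n)$. The path $\zeta$ must meet this curve. Hence there is $t_n^* \in [t_n,t_{n+1}]$ with
\begin{equation} \label{pre2}
d(\gamma'(t_n^*),\Phi_2(z_n)) \lesssim w_2(z_n)+\delta .
\end{equation}

Now let $\delta \to 0$ along a sequence for which every $t_n$ and every $t_n^*$ converges. Then \eqref{pre1} and \eqref{pre2} hold for the limits, with $\delta=0$. Set $\tau_n=t_{n+1}-t_n$, which is positive by \eqref{pre1}. The sum of these numbers is at most $\ell$, giving \eqref{total}, and \eqref{pre1} is the first part of \eqref{steps}. The remaining two estimates follow from \eqref{pre1} and \eqref{pre2}, because $\gamma'$ has modulus $\omega_1$, $t_n^*-t_j^* \leq \tau_j+\cdots+\tau_n$ and $t_n^* \leq \ell$.
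\end{proof}

We now choose the measures. We use two copies of the family of boxes, writing $Q$ for boxes in the domain of $\Phi_1$ and $Q'$ for boxes in the domain of $\Phi_2$. With $\tau_n$ the numbers that Lemma \ref{budget} attaches to $Q$, put
\[
T(Q,Q') = \sum \big\{ \tau_n : n \leq n_Q, \ s_{Q'} \leq 2^n \leq 32 s_{Q'} \big\} \qquad \text{if } \eta(Q) \cap Q' \neq \emptyset,
\]
and $T(Q,Q')=0$ otherwise. If $p \in Q$ and $\eta(p) \in Q'$, then $\tau_{n(p)}$ occurs in this sum by (B1). So \eqref{steps} gives
\begin{equation} \label{cell}
w_2(Q') \lesssim \omega_1(T(Q,Q')) \qquad \text{whenever } \eta(Q) \cap Q' \neq \emptyset .
\end{equation}
For fixed $Q$, each $\tau_n$ occurs for only boundedly many $Q'$, since all of these boxes are within bounded hyperbolic distance of $z_n$. Therefore $\sum_{Q'} T(Q,Q') \lesssim w_1(Q)$ by \eqref{total}.

Exchanging the roles of the two domains, and using (iii) in place of (ii), we obtain numbers $T'(Q',Q)$ with the corresponding properties for $\omega_2$ and $\eta^{-1}$. Fix $\kappa \approx 1$ so small that
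\begin{equation} \label{rows}
\kappa \sum_{Q'} T(Q,Q') \leq \tfrac12 w_1(Q), \qquad \kappa \sum_{Q} T'(Q',Q) \leq \tfrac12 w_2(Q')
\end{equation}
for all $Q$ and all $Q'$, respectively. For a box $Q$, let $\lambda_Q$ be Lebesgue measure on the union of its sides, normalised to have mass $1$. We require that, for every Borel set $E \subset \RR$,
\begin{equation} \label{system}
\begin{aligned}
w_1(Q)\, \mu_Q(E) &= \kappa \sum_{Q'} T(Q,Q')\, (\lambda_{Q'}+\mu_{Q'})(\eta(E)), \\
w_2(Q')\, \mu_{Q'}(E) &= \kappa \sum_{Q} T'(Q',Q)\, (\lambda_{Q}+\mu_{Q})(\eta^{-1}(E)).
\end{aligned}
\end{equation}
The measures on the right include the unknowns because each perturbation must compensate for the expansion introduced by the other. To solve \eqref{system}, start from the zero measures and iterate. The iterates increase, and by \eqref{rows} their masses never exceed $1$. Their limits solve \eqref{system}. They are non-atomic, being countable sums of non-atomic measures.

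Let $P_1$ and $P_2$ be the homeomorphisms given by Lemma \ref{spread} for the families $(\mu_Q)$ and $(\mu_{Q'})$. Define
\[
\Psi_1 = \Phi_1 \circ P_1, \qquad \Psi_2 = \Phi_2 \circ P_2 \circ \eta, \qquad F=\Psi_2 \circ \Psi_1^{-1}.
\]
Then $F$ is a homeomorphism from $\Omega_1$ onto $\Omega_2$. Exchanging the two domains replaces $F$ by $F^{-1}$, so each estimate below for $F$ and $\omega_1$ has a counterpart for $F^{-1}$ and $\omega_2$.

\medskip

\noindent \emph{Claim 1: if $p,q \in Q$, then}
\[
d(\Psi_2(p),\Psi_2(q)) \lesssim \omega_1\big(w_1(Q)\,\mu_Q(E(p,q))\big).
\]

\noindent \emph{Proof of Claim 1.} Since $Q$ is a product, we can change one coordinate at a time. So we assume that $p$ and $q$ differ in only one coordinate. Write $p'=\eta(p)$, $q'=\eta(q)$, $E=E(p,q)$ and $E'=\eta(E)$, and label the points so that $\hgt{p'} \leq \hgt{q'}$. Apart from a single point, $E'$ is an interval of length $|p'-q'|=\hgt{q'}-\hgt{p'}$.

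Suppose first that $|p'-q'| \leq \hgt{p'}/48$. By (B2), one of the boxes containing $p'$ also contains $q'$, and for that box $\lambda_{Q'}(E') \approx |p'-q'|/\hgt{p'}$. Thus \eqref{spreadest} and Lemma \ref{conformal}(a) give
\begin{equation} \label{case1}
d(\Psi_2(p),\Psi_2(q)) \lesssim \sum_{Q' \ni p'} w_2(Q')\,(\lambda_{Q'}+\mu_{Q'})(E').
\end{equation}
There are boundedly many terms. In each one, $m=(\lambda_{Q'}+\mu_{Q'})(E')$ is at most $2$. Applying \eqref{cell}, \eqref{concave} and \eqref{system} in turn, we get
\[
w_2(Q')\,m \lesssim m\,\omega_1(T(Q,Q')) \lesssim \omega_1(m\,T(Q,Q')) \lesssim \omega_1\big(w_1(Q)\mu_Q(E)\big),
\]
as required.

Suppose now that $\hgt{q'} > \frac{49}{48}\hgt{p'}$, and put $j=n(p)$ and $k=n(q)$. The points $P_2(p')$ and $P_2(q')$ are within bounded hyperbolic distance of $z_j$ and $z_k$. By Lemma \ref{conformal}(a) and \eqref{steps},
\[
d(\Psi_2(p),\Psi_2(q)) \lesssim \omega_1(\tau_j+\cdots+\tau_k).
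\]
For $j \leq n \leq k$, let $y_n$ be the point of $[\hgt{p'},\frac{48}{49}\hgt{q'}]$ nearest to $2^n$, so that $\frac{48}{49}2^n \leq y_n \leq 2^{n+1}$. Consider the part of the segment from $p'$ to $q'$ on which $y_n \leq \hgt{\,\cdot\,} \leq \frac{49}{48}y_n$. It is contained in $\eta(Q)$ and has length $y_n/48$. By (B2) it lies in a box $Q'_n$ with $12 s_{Q'_n} \leq y_n<24 s_{Q'_n}$. It follows that
\[
\lambda_{Q'_n}(E') \gtrsim 1 \qquad \text{and} \qquad T(Q,Q'_n) \geq \tau_n .
\]
A given box is $Q'_n$ for only boundedly many $n$. So \eqref{system} yields $w_1(Q)\mu_Q(E) \gtrsim \tau_j+\cdots+\tau_k$, which proves the claim.

\medskip

\noindent \emph{Claim 2: there is $c \approx 1$ such that, if $x \in \Omega_1$ and $d(x,y) \leq c\,d(x,X_1)$, then}
\[
d(F(x),F(y)) \lesssim \omega_1(d(x,y)).
\]
\emph{Moreover, $F$ is locally Lipschitz in $\Omega_1$.}

\medskip

\noindent \emph{Proof of Claim 2.} For $c<1$ we have $y \in \Omega_1$, so we can write $x=\Psi_1(p)$ and $y=\Psi_1(q)$. If $c$ is small, then Lemma \ref{conformal}(a) gives $|P_1(p)-P_1(q)| \leq \hgt{p}/100$. By \eqref{near} and (B2), the points $p$ and $q$ lie in the core of a common box $Q$. Since $\varphi_Q(p)=1$, Lemma \ref{conformal}(a) and \eqref{spreadest} give
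\begin{equation} \label{lower}
d(x,y) \approx w_1(Q)\, \frac{|P_1(p)-P_1(q)|}{\hgt{p}} \gtrsim w_1(Q)\,\mu_Q(E(p,q)).
\end{equation}
Claim 1 now gives the first assertion.

For the second, let $p$ and $q$ range over a small enough neighbourhood of a given point. Then both changes of coordinate fall under \eqref{case1}, and only finitely many pairs $(Q,Q')$ occur. For each of them $T(Q,Q')>0$, so by \eqref{system} the corresponding term in \eqref{case1} is at most a constant multiple of $\mu_Q(E(p,q))$. Here the constant depends on the neighbourhood. Comparing with \eqref{lower} shows that $F$ is Lipschitz near the given point.

\medskip

\noindent \emph{Claim 3: for each $x \in \Omega_1$ there is $\xi_x \in X_1$ such that}
\[
d(x,\xi_x) \lesssim d(x,X_1) \qquad \text{\emph{and}} \qquad d(F(x),h(\xi_x)) \lesssim \omega_1(d(x,X_1)).
\]

\noindent \emph{Proof of Claim 3.} Write $x=\Psi_1(p)$, choose a box $Q \ni p$, and let $\xi_x$ be the point $\xi$ of Lemma \ref{budget}. We have $d(x,X_1) \approx w_1(Q)$ and $d(x,\Phi_1(p)) \lesssim w_1(Q)$. For $n=n(p)$ we also have $d(F(x),\Phi_2(z_n)) \lesssim w_2(z_n) \lesssim \omega_1(w_1(Q))$. The claim follows from \eqref{anchor}.

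\medskip

Finally, carry out this construction in every component of $\Sp \setminus X_1$, and set $F=h$ on $X_1$. This defines a bijection of $\Sp$. For $x \in X_1$ put $\xi_x=x$. Let $x,y \in \Sp$ be distinct. If $d(x,y) \leq c\,d(x,X_1)$, then Claim 2 applies. Otherwise both $d(x,X_1)$ and $d(y,X_1)$ are $\lesssim d(x,y)$, and so $d(\xi_x,\xi_y) \lesssim d(x,y)$. In that case Claim 3 and (i) give
\[
d(F(x),F(y)) \leq d(F(x),h(\xi_x))+d(h(\xi_x),h(\xi_y))+d(h(\xi_y),F(y)) \lesssim \omega_1(d(x,y)).
\]
Thus $F$ has modulus $C\omega_1$. By symmetry $F^{-1}$ has modulus $C\omega_2$ and is locally Lipschitz off $X_2$. This completes the proof of Theorem \ref{main}. \hfill \qed

\section{Ambient solutions to the winding problem} \label{winding}

Let $f:[0,1] \to \Sp$ be an embedding, and let $\gamma$ be a cross-cut of its image with endpoints $f(s)$ and $f(t)$. We call $\gamma$ \emph{enclosing} if $0<s,t<1$ and the loop formed by $\gamma$ and the subarc between $f(s)$ and $f(t)$ is not contractible in $\Sp \setminus \{f(0),f(1)\}$. This property is preserved by homeomorphisms of $\Sp$. For the segment $[0,1]$ itself, it means that the two ends of $\gamma$ are on opposite sides of the segment.

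The complement of an arc is simply connected. Consequently, an enclosing cross-cut meets every arc from $f(0)$ to $f(1)$ which is otherwise disjoint from the image of $f$. In particular, an enclosing cross-cut of $[0,1]$ with endpoint $s$ meets $(\RR \cup \{\infty\}) \setminus [0,1]$, and so has diameter $\gtrsim \min\{s,1-s\}$.

\begin{lma} \label{arccriterion}
An $(\alpha,\beta)$-H\"older embedding $f:[0,1] \to \Sp$ extends to an $(\alpha,\beta)$-H\"older homeomorphism of $\Sp$ if and only if
\begin{equation} \label{enclose}
\min\{s,1-s\}^\beta \lesssim \len(\gamma)
\end{equation}
for every enclosing cross-cut $\gamma$ with an endpoint $f(s)$.
\end{lma}

\begin{proof}
If $F$ is such an extension, then $F^{-1} \circ \gamma$ is an enclosing cross-cut of $[0,1]$ of diameter $\lesssim \len(\gamma)^{1/\beta}$. This gives \eqref{enclose}.

Conversely, every embedding of $[0,1]$ extends to some homeomorphism $h$ of $\Sp$, by the classical Schoenflies theorem for arcs. A cross-cut of $[0,1]$ with endpoints $s$ and $t$ has $\sigma \lesssim |s-t|+\min\{s,1-s\}$ if it is enclosing, and $\sigma \lesssim |s-t|$ if it is not. In both cases $\sigma$ is at most a constant multiple of its length. For a cross-cut $\gamma$ of the image we have $|s-t| \lesssim \len(\gamma)^{1/\beta}$, and so \eqref{enclose} gives $\sigma(h^{-1} \circ \gamma) \lesssim \len(\gamma)^{1/\beta}$. Now apply Lemma \ref{simple}.
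\end{proof}

\begin{proof}[Proof of Theorem \ref{arcs}]
Let $\gamma$ be an enclosing cross-cut of length $\ell$ with endpoints $f(s)$ and $f(t)$. We may assume that $\ell$ is small. Then $|s-t| \lesssim \ell^{1/\beta}$, so the associated loop lies in a ball about $f(s)$ of radius $\lesssim \ell^{\alpha/\beta}$. The loop is not contractible in $\Sp \setminus \{f(0),f(1)\}$, so this ball contains $f(0)$ or $f(1)$. Hence $\min\{s,1-s\}^\beta \lesssim \ell^{\alpha/\beta}$. Since $f$ is also $(\alpha,\beta^2/\alpha)$-H\"older, Lemma \ref{arccriterion} provides the extension.

To prove optimality, let $Z=\{0\} \cup \{2^{-n}:n \geq 1\}$ and
\[
r(t)=\int_0^t \operatorname{dist}(v,Z)^{\beta-1}\,dv \qquad (0 \leq t \leq 1).
\]
The function $r$ is Lipschitz, and $r(t) \lesssim t^\beta$. Every interval in $[0,1]$ contains a subinterval whose length and distance from $Z$ are both comparable to the length of the original. So $|r(s)-r(t)| \gtrsim |s-t|^\beta$.

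Put $u_n=\frac12 2^{-n\beta/\alpha}$ and $I_n=[2^{-n},2^{-n}+u_n]$. Let $e(t)$ travel once around $\TT$ at constant speed on each $I_n$, and equal $1$ elsewhere. Define $f(t)=r(t)e(t)$. Then $|f(s)-f(t)| \geq |r(s)-r(t)| \gtrsim |s-t|^\beta$. The function $f-r$ vanishes outside the interiors of the $I_n$, and on $I_n$ its Lipschitz constant is $\lesssim 1+2^{-n\beta}/u_n \lesssim u_n^{\alpha-1}$. Therefore $f$ is $(\alpha,\beta)$-H\"older.

The real segment joining the endpoints of $f(I_n)$ is an enclosing cross-cut of length $\lesssim u_n^\beta \approx 2^{-n\beta^2/\alpha}$. If $f$ has an $(\alpha,\beta')$-H\"older extension, then Lemma \ref{arccriterion} gives $2^{-n\beta'} \lesssim 2^{-n\beta^2/\alpha}$ for all $n$. This forces $\beta' \geq \beta^2/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spirals}]
Write $\Gamma$ for the closure of $\spp$. Suppose that such a homeomorphism exists, and let $f$ be its restriction to $[0,1]$. We may assume that $f(0)=0$. Let $s_k$ be the parameter mapped to $(2\pi k)^{-p}$. As in \cite{F}, the $j$th turn has diameter $\approx j^{-p}$, so $s_j-s_{j+1} \gtrsim j^{-p/\alpha}$. Summing gives $\alpha<p$ and $s_k \gtrsim k^{1-p/\alpha}$. The real segment from $f(s_{k+1})$ to $f(s_k)$ is an enclosing cross-cut of length $\approx k^{-p-1}$. By \eqref{enclose},
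\[
k^{(1-p/\alpha)\beta} \lesssim k^{-p-1}
\]
for all large $k$, and hence $\beta \geq (p+1)\alpha/(p-\alpha)$.

Conversely, suppose that the two inequalities hold, and put $q=\alpha/(p-\alpha)$, so that $\beta \geq q(p+1)$. By \cite[Theorem 2.3]{F}, the map $f(s)=s^{qp}\exp(is^{-q})$ is an $(\alpha,\max\{qp,1\})$-H\"older parametrisation of $\Gamma$. In particular it is $(\alpha,\beta)$-H\"older.

Let $\Sigma$ consist of the rotated spiral $-\Gamma$, together with an arc outside the unit disc which joins $-f(1)$ to $f(1)$. Then $\Sigma$ is an arc from $f(0)$ to $f(1)$ which is otherwise disjoint from $\Gamma$, so every enclosing cross-cut meets $\Sigma$. The distance from $x^{-p}e^{ix}$ to a point $-y^{-p}e^{iy}$ is $\gtrsim x^{-p-1}$, as one sees by comparing absolute values when $|x-y| \geq 1$ and arguments when $|x-y|<1$. The distance from $f(s)$ to the unit circle is $\gtrsim 1-s$. Therefore
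\[
d(f(s),\Sigma) \gtrsim \min\{s^{q(p+1)},1-s\} \geq \min\{s,1-s\}^\beta .
\]
This verifies \eqref{enclose}, and Lemma \ref{arccriterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threepoint}]
The image under an $(\alpha,\beta)$-H\"older homeomorphism satisfies the condition with $\theta=\alpha/\beta$. For the converse we may assume that $\theta \leq 1$. By Corollary \ref{schoenflies} and Theorem \ref{arcs}, it is enough to find a bi-H\"older parametrisation of $\Gamma$.

For each large $n$, cut $\Gamma$ into consecutive pieces of diameter $2^{-n}$, discarding a final smaller piece. In each piece choose a point at distance $\gtrsim 2^{-n}$ from both of its endpoints. Any subarc joining two chosen points has diameter $\gtrsim 2^{-n}$, so these points are $\gtrsim 2^{-n/\theta}$ apart. Thus there are $\lesssim 2^{2n/\theta}$ pieces.

Each piece $J$ carries a probability measure $\nu_J$ with $\nu_J(B(x,r)) \lesssim 2^n r$, obtained by lifting normalised Lebesgue measure under the function which gives the distance from an endpoint of $J$. Put $S=2+2/\theta$ and $\nu=\sum_n 2^{-nS}\sum_J \nu_J$. Then $\nu(B(x,r)) \lesssim r$. On the other hand, a subarc of diameter $r$ contains a whole piece with $2^{-n} \approx r$, and so has measure $\gtrsim r^S$. Parametrising $\Gamma$ in proportion to $\nu$ gives a $(1/S,1/\theta)$-H\"older homeomorphism.
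\end{proof}

\section{Approximation with the same moduli: proof of Theorem \ref{approxthm}} \label{approx}

Let $h$ be a homeomorphism of $\Sp$ with moduli $(\omega_1,\omega_2)$. Choose two fine geodesic triangulations of $\Sp$ whose angles are bounded below by an absolute constant, and let $G_1$ and $G_2$ be their $1$-skeleta. After a rotation, $Z=G_1 \cap G_2$ is a finite set containing no vertices. These graphs and their images under $h$ have diameter at least $1$. We proceed in three steps.

\medskip

\noindent \emph{Step 1.} Apply Theorem \ref{main} to $h$ and $G_1$. This gives a homeomorphism $h_1$ with moduli $(C\omega_1,C\omega_2)$ which is locally bi-Lipschitz off $G_1$. It maps each face of $G_1$ onto the same set as $h$ does, so it is uniformly close to $h$.

\medskip

\noindent \emph{Step 2.} We modify the restriction of $h_1$ to $G_2$ near $Z$, using radial segments in the manner of \cite{DP1}. For small $r>0$, the closed discs $D_z$ of radius $r$ about the points $h_1(z)$, $z \in Z$, are disjoint. Let $J_z=[a_z,b_z]$ be the smallest subarc of the edge through $z$ which contains $G_2 \cap h_1^{-1}(D_z)$. For small $r$ these arcs are much shorter than their distances from each other and from the other edges of $G_2$. Let $K$ be the compact set consisting of $Z$ and all points of $G_2$ not interior to any $J_z$.

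Define $f=h_1$ on $K$, and let $f$ map each of $[a_z,z]$ and $[z,b_z]$ with constant speed onto the corresponding radius of $D_z$. Then $f$ is an embedding of $G_2$. We claim that if the restriction of $h_1$ to $K$ has moduli $(\nu_1,\nu_2)$, then $f$ has moduli $(C\nu_1,C\nu_2)$.

For two points in the same half of some $J_z$, both bounds follow from \eqref{concave}. For any other pair $x,y$, the bound for $f$ follows on moving each point that is not in $K$ to the nearer endpoint of its half-arc, which is a distance $\lesssim d(x,y)$. For the bound on $f^{-1}$ there are two cases.
\begin{itemize}
\item Suppose that $x \in J_z$ and $y \notin J_z$. Then $f(y) \notin D_z$, so $f(x)$ is within $d(f(x),f(y))$ of the outer end of its radius. Move $x$ to the corresponding point of $K$, and do the same with $y$ if necessary.
\item Suppose that $x$ and $y$ are in opposite halves of $J_z$, with $f(x)$ at least as close to the centre as $f(y)$. Moving $f(y)$ along its radius by at most $d(f(x),f(y))$, we may assume that both images are at the same distance $\lambda r$ from the centre. Then
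\[
d(x,y)=\lambda\, d(a_z,b_z) \leq \lambda\,\nu_2\big(d(f(a_z),f(b_z))\big) \lesssim \nu_2\big(d(f(x),f(y))\big).
\]
\end{itemize}
This proves the claim.

The set $K \setminus Z$ is compact and disjoint from $G_1$, so $h_1$ is $\Lambda$-bi-Lipschitz on $K$ for some finite $\Lambda$. We may therefore take $\nu_i(t)=\min\{C\omega_i(t),\Lambda t\}$, and these functions are moduli.

\medskip

\noindent \emph{Step 3.} The graph $G_2$ is $3$-connected, so by Whitney's theorem its triangles bound faces in every embedding. Hence $f$ extends to a homeomorphism of $\Sp$, by the classical Schoenflies theorem in each face. For a cross-cut of $G_2$, the number $\sigma$ is comparable to the distance between the endpoints. Lemma \ref{simple} now gives an extension $g$ of $f$ with moduli $(C\nu_1,C\nu_2)$. So $g$ is bi-Lipschitz and has moduli $(C\omega_1,C\omega_2)$, after increasing $C$. Since $g$ is close to $h$ on $G_2$ and the faces are small, $g \to h$ uniformly as $r$ and the meshes tend to $0$. This proves the first assertion.

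\medskip

Now let $h:[0,1]^2 \to \CC$ be an $(\alpha,\beta)$-H\"older embedding with $\alpha<1<\beta$. We may assume that it preserves orientation. By the classical Schoenflies theorem and Lemma \ref{simple}, it extends to an $(\alpha,\beta)$-H\"older homeomorphism of $\Sp$. Approximate the extension by a bi-Lipschitz map $g$ as above, and restrict $g$ to a slightly larger open square $U$, on which it is bounded.

Daneri and Pratelli \cite{DP1} proved that a $\Lambda$-bi-Lipschitz orientation-preserving map on a bounded planar open set is a uniform limit of smooth maps, and also of piecewise affine maps, which are $\Lambda'$-bi-Lipschitz with $\Lambda'$ depending only on $\Lambda$. Apply this to $g$ on $U$. Because $\alpha<1<\beta$, there is $t_0>0$ such that
\[
t^\beta \leq t/\Lambda' \qquad \text{and} \qquad \Lambda' t \leq t^\alpha \qquad (0<t \leq t_0).
\]
So the approximations satisfy the $(\alpha,\beta)$-H\"older bounds with constant $1$ for pairs of points at distance at most $t_0$. For the remaining pairs, they satisfy these bounds with twice the constant of $g$ as soon as they are close enough to $g$. Restricting them to $[0,1]^2$ completes the proof of Theorem \ref{approxthm}. \hfill \qed

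\begin{thebibliography}{99}

\bibitem{A} L. V. Ahlfors, Quasiconformal reflections, \emph{Acta Math.} \textbf{109} (1963), 291--301.

\bibitem{BM} J. C. Bellido and C. Mora-Corral, Approximation of H\"older continuous homeomorphisms by piecewise affine homeomorphisms, \emph{Houston J. Math.} \textbf{37} (2011), 449--500.

\bibitem{BA} A. Beurling and L. V. Ahlfors, The boundary correspondence under quasiconformal mappings, \emph{Acta Math.} \textbf{96} (1956), 125--142.

\bibitem{BFF} S. A. Burrell, K. J. Falconer and J. M. Fraser, The fractal structure of elliptical polynomial spirals, \emph{Monatsh. Math.} \textbf{199} (2022), 1--22.

\bibitem{CT} E. K. Chrontsios Garitsis and J. T. Tyson, Quasiconformal distortion of the Assouad spectrum and classification of polynomial spirals, \emph{Bull. Lond. Math. Soc.} \textbf{55} (2023), 282--307.

\bibitem{CV} E. K. Chrontsios Garitsis and V. Vellis, H\"older spiral arcs, arXiv:2502.18788.

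\bibitem{DP1} S. Daneri and A. Pratelli, Smooth approximation of bi-Lipschitz orientation-preserving homeomorphisms, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{31} (2014), 567--589.

\bibitem{DP2} S. Daneri and A. Pratelli, A planar bi-Lipschitz extension theorem, \emph{Adv. Calc. Var.} \textbf{8} (2015), 221--266.

\bibitem{FP} A. Fish and L. Paunescu, Unwinding spirals I, \emph{Methods Appl. Anal.} \textbf{25} (2018), 225--232.

\bibitem{F} J. M. Fraser, On H\"older solutions to the spiral winding problem, \emph{Nonlinearity} \textbf{34} (2021), 3251--3270. Theorem numbers refer to arXiv:1905.07563.

\bibitem{GH} F. W. Gehring and W. K. Hayman, An inequality in the theory of conformal mapping, \emph{J. Math. Pures Appl.} \textbf{41} (1962), 353--361.

\bibitem{JK} D. S. Jerison and C. E. Kenig, Hardy spaces, $A_\infty$, and singular integrals on chord-arc domains, \emph{Math. Scand.} \textbf{50} (1982), 221--247.

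\bibitem{KNS} Y. Katznelson, S. Nag and D. P. Sullivan, On conformal welding homeomorphisms associated to Jordan curves, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} \textbf{15} (1990), 293--306.

\bibitem{KO} A. Koski and J. Onninen, The Sobolev Jordan--Sch\"onflies problem, \emph{Adv. Math.} \textbf{413} (2023), 108795.

\bibitem{K} L. V. Kovalev, Optimal extension of Lipschitz embeddings in the plane, \emph{Bull. Lond. Math. Soc.} \textbf{51} (2019), 622--632.

\bibitem{Mac} P. MacManus, Bi-Lipschitz extensions in the plane, \emph{J. Anal. Math.} \textbf{66} (1995), 85--115.

\bibitem{Mar} G. J. Martin, Quasiconformal and bi-Lipschitz homeomorphisms, uniform domains and the quasihyperbolic metric, \emph{Trans. Amer. Math. Soc.} \textbf{292} (1985), 169--191.

\bibitem{P} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{T} P. Tukia, The planar Sch\"onflies theorem for Lipschitz maps, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} \textbf{5} (1980), 49--72.

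\end{thebibliography}

\end{document}
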